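\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\tOm}{\tilde\Omega}
\newcommand{\Explore}{\textsc{Explore}}
\newcommand{\Carve}{\textsc{Carve}}

\title{Tight Bounds for Weighted Girth Approximation\\ in the CONGEST Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, how many CONGEST rounds are needed to approximate the girth of a weighted undirected network. The result covers every constant approximation ratio and assumes no conjecture. We also extend the tradeoffs of Chechik, Lifshitz and Mukhtar for unweighted and for directed networks. For $n$ vertices and hop-diameter $D$, our algorithms compute with high probability:
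\begin{enumerate}[label=(\arabic*)]
\item An $\alpha$-approximation of the unweighted undirected girth in $\tO(n^{1/\alpha}+D)$ rounds, for every real constant $\alpha\ge2$. This was known for integers $\alpha$.
\item A $k$-approximation of the weighted undirected girth in $\tO(n^{(k+1)/(2k+1)}+D)$ rounds, for every integer $k\ge2$. The previous ratios for this running time were $2k-1+o(1)$ (Chechik, Lifshitz and Mukhtar) and $k+1$ (Chang et al.).
\item An $O(k\log k)$-approximation of the weighted directed girth in $\tO(n^{(k+1)/(2k+1)}D^{k/(2k+1)})$ rounds, for every constant integer $k\ge2$.
\end{enumerate}
The second algorithm is optimal for all ratios in $[k,k+1)$. For each of them the round complexity is $\tilde\Theta(n/a+D)$, where $a$ is the least integer such that some $a$-vertex graph of girth greater than $2k$ has at least $n/a$ edges.
\end{abstract}

\section{Introduction}

The girth $g$ of a network is the minimum weight of a cycle in it. Computing it exactly in a weighted network takes nearly linear time, so it is natural to ask how much time an approximation saves. An \emph{$\alpha$-approximation} is a value $\hat g$, known to every vertex, with $g\le\hat g\le\alpha g$.

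We work in the CONGEST model \cite{Pel}. The network is a connected graph with $n$ vertices and hop-diameter $D$. In each synchronous round, $O(\log n)$ bits may cross each edge in each direction, whatever its weight or orientation. Local computation is free. Weights are positive integers bounded by a polynomial in $n$. An event holds with high probability (w.h.p.) if it fails with probability at most $n^{-c}$, for a constant $c$ of our choice.

\subparagraph{Unweighted Networks} For undirected networks, Manoharan and Ramachandran \cite{MR22,MR24} obtained ratio $2-1/g$ in $\tO(\sqrt n+D)$ rounds. Chechik, Lifshitz and Mukhtar \cite{CLM} obtained ratio $f$ in $\tO(n^{1/f}+D)$ rounds for every constant integer $f$. For directed networks they obtained ratio $2$ in $\tO(n^{2/3}+D)$ rounds, and ratio $2+\eps$ in the presence of weights.

\subparagraph{Weighted Networks} In undirected networks every constant ratio below $2$ has complexity $\tilde\Theta(n)$, while ratio $2+\eps$ is achievable in $\tO(n^{2/3}+D)$ rounds \cite{MR22,MR24}. In $\tO(n^{(k+1)/(2k+1)}+D)$ rounds, the algorithm of \cite{CLM} achieves ratio $2k-1+o(1)$ for integers $k\ge2$. In the same time, Chang, Chen, Dey, Jiang, Mishra, Nguyen and Yang \cite{Chang} achieve ratio $k+1$ for real $k\ge(1+\sqrt5)/2$. Both papers show that, for integers $k$, ratio $k+1-\eps$ needs $\tOm(n^{(k+1)/(2k+1)})$ rounds under the Erd\H{o}s girth conjecture, in directed networks as well. Even under the conjecture, these bounds meet only for ratios that tend to an integer from below. A polynomial gap remains at every constant ratio $\alpha\ge2$.

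\subparagraph{Related Work} Sequential tradeoffs for undirected girth were developed by Kadria et al.\ \cite{KRSVZ}. Roditty and Trabelsi \cite{RT} extended them to non-integral parameters for graphs of polylogarithmic girth. For directed graphs, Chechik, Liu, Rotem and Sidford \cite{CLRS} gave an $O(k\log k)$-approximation in $\tO(m^{1+1/k})$ time; see also \cite{DV,CL,HJVX}. Each overview below says which earlier ideas are used in that section.

\medskip
Our results are as follows, starting with the main one.

\subparagraph{Weighted Undirected Networks} Let $\ex_k(a)$ be the maximum number of edges in a simple $a$-vertex graph with no cycle of length at most $2k$. Define
\[
a_k(n)=\min\{a : a\cdot\ex_k(a)\ge n\},\qquad \Phi_k(n)=n/a_k(n).
\]
Trees and the Moore bound give $a-1\le\ex_k(a)\le2a^{1+1/k}$. Hence $\Phi_k(n)=\Omega(\sqrt n)$ and $\Phi_k(n)\le2n^{(k+1)/(2k+1)}$.

\begin{theorem}\label{thm:main}
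Let $k\ge2$ be an integer, and consider weighted undirected networks.
\begin{enumerate}[label=(\alph*)]
\item A $k$-approximation of the girth can be computed w.h.p.\ in $\tO(\Phi_k(n)+D)$ rounds, and thus in $\tO(n^{(k+1)/(2k+1)}+D)$ rounds.
\item Let $\alpha<k+1$ be a constant and let $c_0\log n\le D<n$, where $c_0$ is an absolute constant. An algorithm that computes an $\alpha$-approximation with probability at least $2/3$ needs $\tOm(\Phi_k(n)+D)$ rounds on $n$-vertex networks of hop-diameter at most $D$.
\end{enumerate}
\end{theorem}

The complexity of a constant ratio $\alpha\ge2$ is therefore $\tilde\Theta(\Phi_{\lfloor\alpha\rfloor}(n)+D)$, a step function of $\alpha$. The girth conjecture asserts that $\ex_k(a)=\Omega(a^{1+1/k})$. It holds for $k=2$ by projective planes and for $k=3,5$ by \cite{Ben}, which gives the following explicit exponents of $n$.
\begin{center}
\begin{tabular}{c|c|c}
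ratios & previous exponent at the left endpoint & true exponent\\ \hline
$[2,3)$ & $2/3$, for ratio $2+\eps$ \cite{MR24} & $3/5$\\
$[3,4)$ & $3/5$ \cite{CLM,Chang} & $4/7$\\
$[5,6)$ & $5/9$ \cite{Chang} & $6/11$
\end{tabular}
\end{center}

\subparagraph{Unweighted Undirected Networks} We improve the bound of \cite{CLM} polynomially at every non-integral ratio above $2$.

\begin{theorem}\label{thm:unw}
For every real constant $\alpha\ge2$, an $\alpha$-approximation of the girth of an unweighted undirected network can be computed w.h.p.\ in $\tO(n^{1/\alpha}+D)$ rounds.
\end{theorem}

\subparagraph{Directed Networks} In networks of small diameter, a constant ratio is achievable in $n^{1/2+\eps}$ rounds.

\begin{theorem}\label{thm:dir}
For every constant integer $k\ge2$, a $16\lceil(k+1)\ln k\rceil$-approximation of the girth of a weighted directed network can be computed w.h.p.\ in $\tO(n^{(k+1)/(2k+1)}D^{k/(2k+1)})$ rounds.
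\end{theorem}

\subparagraph{Lower Bounds} Theorem~\ref{thm:main}(b) is the reduction of \cite{CLM,Chang}, applied to an extremal graph of unknown density. What is new is the algorithm that matches it. As a consequence, the conjecture assumed in those papers is necessary for their undirected lower bound, up to polylogarithmic factors (Corollary~\ref{cor:nec}).

We do not obtain tight bounds in the other two settings. Theorem~\ref{thm:unw} is within a factor $\tO(n^\eps)$ of optimal at ratio $k+1-\eps$ whenever the girth conjecture holds for $k$ (Theorem~\ref{thm:unwlb}), but a gap remains elsewhere. For directed networks of polylogarithmic diameter, the exponent for ratio $\alpha$ is now between $\frac12+\Omega(1/\alpha)$ \cite{CLM} and $\frac12+O(\log\alpha/\alpha)$.

\section{Preliminaries}

Networks have no loops or parallel edges. Paths and cycles are simple. For a path or cycle $P$, we write $w(P)$ for its weight and $|P|$ for its number of edges. We assume that $n$ exceeds a suitable constant. The vertices know $n$, an upper bound $W=n^{O(1)}$ on the weights, and $D$ up to a constant factor. A \emph{word} has $O(\log n)$ bits. Broadcasting $x$ words takes $O(x+D)$ rounds, and a global sum or minimum takes $O(D)$ rounds \cite{Pel}.

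\subparagraph{Tests.} An \emph{$\alpha$-test} receives an integer $R\ge1$. It accepts w.h.p.\ if $g\le R$, and rejects w.h.p.\ if $g>\alpha R$. A test accepts as soon as one vertex does.

An $\alpha$-approximation needs only $O(\log n)$ tests. If the test rejects $R=nW$, we output $\infty$. Otherwise binary search finds an accepted $R$ such that $R-1$ is zero or was rejected. Then $R\le g\le\alpha R$, and we output $\lfloor\alpha R\rfloor$. An unweighted undirected network with a cycle has $g\le2D+1$, so there it suffices to test values $R=O(D)$.

\subparagraph{Samples.} Let $\lambda=c\ln n$ for a large constant $c$. A \emph{$p$-sample} contains each vertex independently with probability $\min(p,1)$. Let $X$ be a nonempty set fixed before the sample is drawn. W.h.p., the sample contains $O(p|X|+\lambda)$ vertices of $X$, and it meets $X$ if $p|X|\ge\lambda$. We apply these facts to polynomially many sets.

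\subparagraph{Searches.} A \emph{search of depth $h$} is a deterministic process started by one source. It has $O(h)$ synchronous steps, and each vertex transmits in at most one of them. Different searches do not interact. The \emph{load} of a family of searches is the maximum number in which a single vertex transmits. We schedule searches with random delays \cite{LMR}.

\begin{lemma}\label{lem:sched}
A family of searches of depth $h$, with messages of $b$ words and a known bound $K$ on the load, can be executed w.h.p.\ in $\tO(b(h+K))$ rounds.
\end{lemma}
\begin{proof}
Each source waits a uniformly random number of phases in $\{1,\dots,\lceil K\rceil\}$, and its search then advances one step per phase. A given vertex transmits in a given phase for at most one search in expectation, and the delays are independent. By Chernoff's bound, w.h.p.\ this number is always $O(\log n)$. So phases of $O(b\log n)$ rounds suffice.
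\end{proof}

A vertex \emph{overflows} if its messages do not fit into a phase. In all our tests, a vertex that overflows accepts.

\section{Unweighted Undirected Networks}

In this section we prove Theorem~\ref{thm:unw}. Here and in Section~\ref{sec:w} the threshold is $R\ge3$, since smaller values can be rejected, and
\[
u=\lfloor(R-1)/2\rfloor .
\]

\subsection{Overview}

If a search of radius $\rho$ sees no cycle, then the vertices within distance $\rho-u$ of its source lie on no cycle of length at most $R$, and we may delete them. Doing this from a sample with load $\tO(K)$ turns a bound $M$ on the size of radius-$\rho$ balls into a bound $M/K$ for radius $\rho-u$. Once the radius drops below $u$, we double it and square $M$. After $O(\log\log n)$ such steps no vertex is left.

Sampling at several scales comes from \cite{CLM}. Repeated sampling and deletion, with a separate treatment of the leftover radius, is used sequentially in \cite{RT}.

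\subsection{The Exploration Procedure}

We state the procedure for weighted networks, because Section~\ref{sec:w} uses it too. It works with exact weights.

\medskip\noindent\textbf{Procedure $\Explore(S,\rho,h)$.} Every $s\in S$ grows a tree $T_s$ as follows.
\begin{enumerate}
\item The root $s$ joins in step $0$, with $w_s(s)=0$.
\item A vertex $x$ that joined in step $i$ sends, in step $i+1$, an \emph{offer} to every neighbor $y$ except its parent. The offer represents the walk formed by the tree path from $s$ to $x$ and the edge $xy$. It contains $s$, the step number, the weight of the walk and its first edge.
\item Suppose $y\notin T_s$ receives an offer of weight at most $\rho$ in a step $i\le h$. Then $y$ joins as a child of the sender, breaking ties by identifier, and records the weight as $w_s(y)$.
\item Two offers with the same source and the same recipient form a \emph{collision}, whenever they arrive and whether or not they are taken. Its \emph{value} is the sum of their weights, minus $2$ if their first edges agree.
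\end{enumerate}

\begin{lemma}\label{lem:exp}
Every collision has value at least $g$. If no collision has value at most $\max(2\rho,R)$, then for every $s\in S$:
\begin{enumerate}[label=(\roman*)]
\item every path from $s$ with weight at most $\rho$ and at most $h$ edges is a path of $T_s$;
\item there is no path $P$ from $s$ to a cycle $C$ with $w(C)\le R$, $w(P)\le\rho-u$ and $|P|+|C|\le h$. Here $P$ may consist of $s$ alone.
\end{enumerate}
\end{lemma}
\begin{proof}
A collision gives two different non-backtracking walks with the same ends. This remains true after a common first edge is removed, and removing it lowers their total weight by at least $2$. A forest cannot contain two such walks, so their union contains a cycle.

For (i), use induction on the number $i$ of edges. Let the last edge be $xy$. The path up to $x$ is a tree path, so $x$ joined in step $i-1$ and $y$ is not its parent. Thus $y$ gets an offer of weight at most $\rho$ from $x$ in step $i$. Since $y\ne s$, it joins through some offer of weight at most $\rho$. That offer is the one from $x$, as otherwise the two collide with value at most $2\rho$.

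For (ii), suppose $P$ and $C$ exist. Shorten $P$ so that it meets $C$ only in its last vertex $v_0$, and write $C=(v_0,\dots,v_{j-1})$. Let $i\in\{1,\dots,j-1\}$ be the largest index for which $v_0\cdots v_{i-1}$ weighs less than $w(C)/2$. The path $C-v_i$ consists of two paths starting at $v_0$, one of which may be trivial. By the choice of $i$, both weigh less than $w(C)/2$, and hence at most $u$.

By (i), appending either of them to $P$ gives a tree path. So both neighbors of $v_i$ on $C$ send it offers, of total weight $2w(P)+w(C)$. If $P$ is trivial, the value of this collision is at most $R$. Otherwise the first edges agree, and the value is at most $2(\rho-u)+R-2\le2\rho$. Both cases contradict the hypothesis.
\end{proof}

\subsection{The Approximation Algorithm}

\noindent\textbf{Algorithm 1: an $\alpha$-test for unweighted undirected networks.}
Set $K=(2n)^{1/\alpha}$ and $\rho_0=\lfloor\alpha R/2\rfloor$. Start with $Y=V$ and $(\rho,M)=(\rho_0,n)$. While $M\ge1$, perform the applicable step.
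\begin{enumerate}
\item \emph{Reduction, if $\rho\ge u$.} Draw a $(\lambda K/M)$-sample $S$ of $Y$ and run $\Explore(S,\rho,\rho+R)$ in $G[Y]$. Accept if a collision has value at most $\alpha R$. Otherwise remove from $Y$ every $v$ that has $w_s(v)\le\rho-u$ for some $s\in S$, and set $(\rho,M)\gets(\rho-u,M/K)$.
\item \emph{Doubling, if $\rho<u$.} Set $(\rho,M)\gets(2\rho,M^2)$.
\end{enumerate}
Reject when the loop ends.

\subparagraph{Correctness.} Since $R\ge2u+1$ and $\alpha\ge2$, we have $\rho_0\ge\alpha u\ge2u$. Hence $\rho\le\rho_0$ throughout, and $\max(2\rho,R)\le\alpha R$.

\begin{claim}\label{cl:inv}
W.h.p., as long as the test has not accepted, $G[Y]$ contains every cycle of length at most $R$, and every ball of radius $\rho$ in $G[Y]$ has at most $M$ vertices.
\end{claim}
\begin{proof}
Both statements hold initially. Doubling preserves them, because a ball of radius $2\rho$ is covered by at most $M$ balls of radius $\rho$.

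Consider a reduction that does not accept. By Lemma~\ref{lem:exp}(ii), it removes no vertex of a cycle of length at most $R$. W.h.p., $S$ meets every ball of radius $\rho-u$ that has at least $M/K$ vertices. By Lemma~\ref{lem:exp}(i), the centers of these balls are removed. All other balls can only shrink.
\end{proof}

By the claim, each reduction has load $\tO(K)$, so w.h.p.\ there is no overflow. Acceptance then implies $g\le\alpha R$ by Lemma~\ref{lem:exp}. If the loop ends, then $M<1$, so $Y$ is empty and $g>R$.

\subparagraph{Complexity.} The quantity $\eta=M/K^{\rho/u}$ is initially at most $n/K^\alpha=1/2$. A reduction leaves it unchanged, and a doubling squares it. A doubling happens only when $M\ge1$ and $\rho<u$, which forces $\eta>1/K$. So there are $O(\log\log n)$ doublings.

At most $\rho_0/u\le2\alpha$ reductions precede the first doubling, and at most one follows each doubling. By Lemma~\ref{lem:sched}, each takes $\tO(K+R+D)=\tO(n^{1/\alpha}+D)$ rounds. This proves Theorem~\ref{thm:unw}.

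\section{Weighted Undirected Networks}\label{sec:w}

In this section we prove Theorem~\ref{thm:main}(a).

\subsection{Overview}

As in \cite{MR24,CLM,Chang}, we distinguish cycles with at most $h$ edges from longer ones. For the former we follow the sampling scheme of \cite{MR24}. Lemma~\ref{lem:exp} lets us avoid rounding the weights, so the ratio is exactly $2$.

For long cycles, \cite{CLM} broadcasts a spanner on a sample $A$, and \cite{Chang} tries to capture the cycle in a random cluster. We instead partition the network into shortest-path trees around $A$. We then count the non-tree edges that close a root-to-root walk of weight at most $R/2$. If there are more than $\ex_k(|A|)$ of them, the count alone proves that $g\le kR$. Otherwise these edges and the trees form a subgraph whose cycle structure every vertex can learn exactly. The sample cuts a long cycle of weight at most $R$ into arcs, and the subgraph contains all of them except possibly one. A single exploration from $A$ finds that arc.

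Contracting Voronoi trees goes back to Mehlhorn \cite{Meh}. The choice between a density argument and learning a sparse graph appears in congested clique girth algorithms \cite{CFG}. Recovering one missing piece of the cycle by a hop-bounded search also occurs in \cite{Chang}.

\subsection{A Sparse Core}

Set
\[
a=a_k(n)-1,\qquad p=\frac a{2n},\qquad h=\lceil\lambda/p\rceil .
\]
Then $\ex_k(a)<n/a=O(\Phi_k(n))$ and $h=\tO(\Phi_k(n))$. Also $a=O(\sqrt n)$ and $a=\Omega(n^{2/5})$, so $h\le n$. The number $a$ depends only on $n$ and $k$, and each vertex computes it locally. (For the explicit bound $\tO(n^{(k+1)/(2k+1)}+D)$ one can simply take $a=\lfloor(n/3)^{k/(2k+1)}\rfloor$.)

Fix a minimum-weight cycle $C$, if there is one, and let $A$ be a $p$-sample. The following hold w.h.p., and we assume them from now on.
\begin{enumerate}[label=(S\arabic*)]
\item $|A|\le a$.
\item For every $v$, the set $A$ contains one of the $h$ vertices nearest to $v$, with ties broken by identifier.
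\item Any $h$ consecutive vertices of $C$ include a vertex of $A$.
\end{enumerate}

Let $\delta(v)$ be the distance from $v$ to $A$. On a shortest path from $v$ to $A$, every vertex except the last is at distance less than $\delta(v)$ from $v$. By (S2), the path has fewer than $h$ edges. Therefore $h$ rounds of Bellman--Ford from the set $A$ compute $\delta$ exactly. Each $v\notin A$ picks a parent $x$ with $\delta(v)=\delta(x)+w(xv)$. This gives a spanning forest $F$ with root set $A$ and depth less than $h$.

Call an edge $xy\notin F$ \emph{light} if
\[
\delta(x)+w(xy)+\delta(y)\le R/2 .
\]
The \emph{core} $Q$ consists of $F$ and the light edges.

\begin{lemma}\label{lem:arc}
Every path of weight at most $R/2$ with both ends in $A$ is contained in $Q$.
\end{lemma}
\begin{proof}
Let $xy$ be an edge of the path. The two remaining pieces weigh at least $\delta(x)$ and $\delta(y)$. So $xy$ belongs to $F$ or is light.
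\end{proof}

\begin{lemma}\label{lem:dense}
If there are more than $n/a$ light edges, then $g\le kR$.
\end{lemma}
\begin{proof}
Contract each tree of $F$. The light edges form a multigraph with at most $a$ vertices and more than $\ex_k(a)$ edges. It has a loop, two parallel edges, or a cycle of length at most $2k$. Let $e_1,\dots,e_j$, with $j\le2k$, be the edges involved.

Extend each $e_i$ by the paths in $F$ from its endpoints to their roots. The resulting walks weigh at most $R/2$ each, and they concatenate to a closed walk of weight at most $kR$. This walk uses $e_1$ exactly once, so it contains a cycle.
\end{proof}

\begin{lemma}\label{lem:learn}
If there are at most $n/a$ light edges, then in $O(h+n/a+D)$ rounds every vertex can learn the girth of $Q$ and the distances $d_Q(s,t)$ for all $s,t\in A$.
\end{lemma}
\begin{proof}
The \emph{terminals} are the vertices of $A$ and the endpoints of light edges. There are at most $a+2n/a=O(n/a)$ of them. A bottom-up sweep of $F$ discards every vertex whose subtree has no terminal. Call a remaining vertex \emph{key} if it is a terminal or has at least two remaining children. Every remaining leaf is a terminal, so there are $O(n/a)$ key vertices.

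A top-down sweep tells each key vertex outside $A$ its nearest proper key ancestor and the weight of the path to it. The two sweeps take $O(h)$ rounds. We broadcast these weighted pairs and all light edges, in $O(n/a+D)$ rounds.

The resulting multigraph arises from $Q$ by deleting pendant trees that avoid $A$ and suppressing vertices of degree two outside $A$. These operations preserve the girth and the distances between vertices of $A$.
\end{proof}

\subsection{The Approximation Algorithm}

Let $N(v)$ be the set of vertices joined to $v$ by a path of $G$ with weight at most $u$ and at most $h$ edges.

\medskip\noindent\textbf{Algorithm 2: a $k$-test for weighted undirected networks.}
Accept whenever an exploration produces a collision of value at most $2R$.
\begin{enumerate}
\item Draw a $(\lambda/\sqrt n)$-sample $S$ and run $\Explore(S,2u,2h)$ in $G$.
\item Let $Y=\{v:N(v)\cap S=\emptyset\}$. Run $\Explore(Y,u,h)$ in $G[Y]$.
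\item Draw $A$, build $F$ and count the light edges. Accept if there are more than $n/a$.
\item Apply Lemma~\ref{lem:learn}. Accept if $Q$ has girth at most $R$.
\item Run $\Explore(A,R,h)$ in $G$. A vertex $t\in A$ accepts if $t\in T_s$ and $d_Q(s,t)<w_s(t)$ for some $s\in A$.
\end{enumerate}
Reject if no step accepts.

\medskip
All three explorations have $\max(2\rho,R)\le2R$. So conclusions (i) and (ii) of Lemma~\ref{lem:exp} hold for each exploration that does not cause acceptance. In particular, $v\notin Y$ exactly when $v$ has depth at most $h$ and weight at most $u$ in some tree of Step~1. Thus each vertex knows whether it is in $Y$.

\subparagraph{Correctness.} We show below that w.h.p.\ there is no overflow, so we ignore that event.

\begin{claim}
If the test accepts, then $g\le kR$.
\end{claim}
\begin{proof}
A collision gives $g\le2R$ by Lemma~\ref{lem:exp}. Step~3 gives $g\le kR$ by Lemma~\ref{lem:dense}, and Step~4 gives $g\le R$. In Step~5 there are two $s$--$t$ paths of different weights, both at most $R$. Their union contains a cycle, so $g\le2R$.
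\end{proof}

\begin{claim}
If $g\le R$, then the test accepts.
\end{claim}
\begin{proof}
Suppose it rejects, and assume first that $|C|\le h$. By Lemma~\ref{lem:exp}(ii) for Step~1, no vertex $v$ of $C$ has a vertex of $S$ in $N(v)$. So $C$ lies in $G[Y]$. This contradicts Lemma~\ref{lem:exp}(ii) for Step~2, applied to a source on $C$ and the trivial path.

Now assume that $|C|>h$. By (S3), the vertices of $A$ cut $C$ into at least two arcs, each with at most $h$ edges. If every arc weighs at most $R/2$, then $C\subseteq Q$ by Lemma~\ref{lem:arc}, and Step~4 accepts.

Otherwise some arc $P$, from $s$ to $t$, weighs more than $R/2$. The rest of $C$ is an $s$--$t$ path of weight less than $R/2$, and it lies in $Q$ by Lemma~\ref{lem:arc}. By Lemma~\ref{lem:exp}(i), $P$ is a path of $T_s$ in Step~5. Hence $d_Q(s,t)<R/2<w(P)=w_s(t)$, and Step~5 accepts.
\end{proof}

\subparagraph{Complexity.} W.h.p.\ the load in Step~1 is at most $|S|=\tO(\sqrt n)$. Also w.h.p., $|N(v)|<\sqrt n$ for every $v\in Y$. In Step~2 a vertex $v$ joins only trees rooted in $N(v)$, so the load is less than $\sqrt n$. The load in Step~5 is at most $a=O(\sqrt n)$.

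By Lemma~\ref{lem:sched}, w.h.p.\ the explorations finish without overflow in $\tO(h+\sqrt n)$ rounds. Steps~3 and~4 take $O(h+n/a+D)$ rounds. The total is $\tO(\Phi_k(n)+D)$, which proves Theorem~\ref{thm:main}(a).

\section{Directed Networks}

In this section we prove Theorem~\ref{thm:dir}. Let
\[
J=\lceil(k+1)\ln k\rceil,\qquad h=\Theta\bigl(n^{(k+1)/(2k+1)}D^{k/(2k+1)}\bigr),
\]
where $h$ is an integer.

\subsection{Overview}

For cycles with more than $h$ edges, we simulate a version of the ball-growing algorithms of \cite{CLRS,DV} on an overlay with $\tO(n/h)$ vertices. The main task is to handle the other cycles in $\tO(h+\sqrt n)$ rounds. The algorithms of \cite{MR24,CLM} prune their searches after broadcasting all distances within a sample, which is too expensive here. We instead build short labels in three levels, and each search carries the label of its source.

Pruning by distances to sampled vertices is due to \cite{CLRS,CL}, and a version with several levels appears in \cite{HJVX}. We use it in the following form.

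\begin{lemma}\label{lem:elim}
Let $\to$ be a relation on a vertex set $X$ such that no distinct $x,y$ satisfy both $x\to y$ and $y\to x$. Let $S$ be a $p$-sample. Say that $x\in X$ \emph{survives} if $t\to x$ for all $t\in(S\cap X)\setminus\{x\}$. W.h.p.\ at most $1+2\lambda/p$ vertices survive. If $p\ge1$, at most one does.
\end{lemma}
\begin{proof}
Let $Z(x)=\{t\in X\setminus\{x\}:t\not\to x\}$. If $x$ survives, then $S$ misses $Z(x)$. So w.h.p.\ every survivor has $|Z(x)|<\lambda/p$, and $Z(x)=\emptyset$ if $p\ge1$. For distinct $x,y$ we have $x\in Z(y)$ or $y\in Z(x)$. Hence the number $z$ of survivors satisfies $\binom z2\le z\lambda/p$, and $\binom z2=0$ if $p\ge1$.
\end{proof}

We round weights as in \cite{Nan}. A shortest-path search with positive integer lengths runs as a breadth-first search in which an edge of length $x$ takes $x$ steps to cross. A search up to length $L$ therefore has depth $L$.

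\subsection{Cycles with Many Edges}

Let $A$ be a $(\lambda/h)$-sample and $m=|A|$, so that $m=\tO(n/h)$ w.h.p. For every power of two $\Delta\le2nW$, give each edge the length $\lceil hw(e)/\Delta\rceil$. Search forward and backward from every vertex of $A$ up to length $2h$. This takes $\tO(h+m)$ rounds.

Define a directed overlay $H$ on $A$. For $s\ne t$, it has an edge $(s,t)$ of weight $2\Delta$, where $\Delta$ is the least scale at which the search from $s$ reaches $t$, if there is one. Both endpoints know this weight. It is at least $d_G(s,t)$, so the girth of $H$ is at least $g$. It is at most $4w(P)$ for every $s$--$t$ path $P$ with at most $h$ edges, as the scale $\Delta\in[w(P),2w(P))$ shows.

Suppose $G$ has a cycle of weight at most $R$ with more than $h$ edges. W.h.p.\ $A$ cuts it into at least two arcs of at most $h$ edges each. Then $H$ has a cycle of weight at most $L=4R$. We look for it by calling $\Carve(A)$.

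\medskip\noindent\textbf{Procedure $\Carve(X)$.} Let $x=|X|$, and let $d$ denote distance in $H[X]$. Return if $x\le1$.
\begin{enumerate}
\item Draw a $(3\lambda/x^{1-1/k})$-sample $S$ of $X$. Compute $d(y,t)$ for all $y\in X$ and $t\in S$. Set $Y=X$.
\item While $Y\neq\emptyset$, pick $v\in Y$. Let $B_j$ be the set of vertices reachable from $v$ in $H[Y]$ by a path of weight at most $jL$ whose vertices $y$ all satisfy
\[
d(y,t)\le d(v,t)+jL\qquad\text{for all }t\in S .
\]
For $j=0,1,\dots$ do the following.
\begin{enumerate}
\item If $|B_{j+1}|>x^{1-1/k}$, accept.
\item Otherwise, if $|B_{j+1}|^{1+1/k}\le x^{1/k}|B_j|$, call $\Carve(B_{j+1})$, remove $B_j$ from $Y$, and move to the next $v$.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lem:long}
$\Carve(A)$ accepts if $H$ has girth at most $L$. W.h.p.\ it does not accept if $H$ has girth greater than $4JL$. It takes $\tO(m^{1+1/k}D+D)$ rounds w.h.p.
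\end{lemma}
\begin{proof}
We first show that the inner loop stops at some $j<J$. Put $\beta_j=1-\log_x|B_j|$, so $\beta_0=1$. If the loop passes $j$, then $\beta_{j+1}<\beta_j/(1+1/k)$. Passing $j=J-1$ would give $\beta_J<(1+1/k)^{-J}\le1/k$, but then (a) would have accepted.

Suppose $H[X]$ has a cycle $C$ of weight at most $L$. If the procedure has not yet accepted, consider the first removed set $B_j$ that meets $C$, say in $y$. At that time $C$ lies in $H[Y]$. Every vertex $z$ of $C$ satisfies $d(z,t)\le L+d(y,t)$. Extending the path to $y$ along $C$ thus shows that $V(C)\subseteq B_{j+1}$. Since $|B_{j+1}|<x$, the recursive call accepts by induction on $x$.

Suppose $H$ has girth greater than $4JL$. For each $v\in X$, apply Lemma~\ref{lem:elim} to the set $\{y:d(v,y)\le JL\}$, with $t\to y$ meaning $d(y,t)\le2JL$. Whatever $Y$ is, every vertex of $B_J$ survives. If $3\lambda\ge x^{1-1/k}$, there is at most one survivor. Otherwise there are at most $1+\frac23x^{1-1/k}\le x^{1-1/k}$. So w.h.p.\ (a) never accepts.

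All distances and all sets $B_j$ are computed by Dijkstra's algorithm. Each vertex of $H$ maintains its own tentative distance, and one global minimum settles and announces the next vertex in $O(D)$ rounds. Hence every result is known to all vertices.

The removed sets $B_j$ are disjoint. By (b), the sizes $x_i$ of the recursive calls therefore satisfy $\sum_ix_i^{1+1/k}\le x^{1+1/k}$. Excluding recursion, a call uses $O(x|S|+J\sum_ix_i)=\tO(x^{1+1/k})$ global minima. So each level of the recursion uses $\tO(m^{1+1/k})$ of them. As $x_i\le x^{1-1/k}$, there are $O(k\log\log n)$ levels.
\end{proof}

\subsection{Cycles with Few Edges}

For every power of two $\ell<2h$, we look for a cycle $C$ with $w(C)\le R$ and $\ell/2<|C|\le\ell$. Give each edge the length $\lceil\ell w(e)/R\rceil$, and in this subsection put $L=2\ell$. Then $C$ has length at most $L$, and a cycle of length at most $16L$ has weight at most $32R$. Set
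\[
b=\lceil\min(n^{1/4},\sqrt n/\ell)\rceil,\qquad
(p_0,p_1,p_2,p_3)=\Bigl(\frac bn,\frac{b^2}n,\frac{b^3}n,\frac{2\lambda}\ell\Bigr),\qquad J_i=2^{3-i}.
\]

Each vertex has a \emph{label}, an integer vector that starts with no coordinates. At level $i$, let $B_i(v,j)$ be the set of vertices reachable from $v$ by a path of length at most $jL$ on which every label differs from that of $v$ by at most $j$ in each coordinate. The labels used are those at the start of level $i$. For $i=0,1,2,3$ we do the following.
\begin{enumerate}
\item Draw a fresh $p_i$-sample $S_i$. Each $t\in S_i$ searches $B_i(t,j)$ for $j=1,\dots,J_i$, with its label attached to the messages.
\item If $i<3$, add a coordinate $f_{i,t}$ to all labels for each $t\in S_i$. The value $f_{i,t}(y)$ is the least $j\in\{1,\dots,J_i\}$ with $y\in B_i(t,j)$, or $J_i+1$ if there is none. Entries equal to $J_i+1$ are neither stored nor sent.
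\item If $i=3$, a source accepts if its search returns to it with total length at most $L$.
\end{enumerate}

\begin{claim}\label{cl:lip}
On a cycle $C$ of length at most $L$, any two labels differ by at most $1$ in every coordinate.
\end{claim}
\begin{proof}
Assume this for the coordinates created before level $i$. If $y\in V(C)\cap B_i(t,j)$, then extending the path to $y$ along $C$ gives $V(C)\subseteq B_i(t,j+1)$. So the claim holds for $f_{i,t}$.
\end{proof}

\begin{claim}\label{cl:load}
Suppose $g>32R$. W.h.p., for every $y$ and every $i\in\{1,2,3\}$, at most $1+2\lambda/p_{i-1}$ vertices $v$ satisfy $y\in B_i(v,J_i)$.
\end{claim}
\begin{proof}
The set $X=\{v:y\in B_{i-1}(v,J_i)\}$ is determined before $S_{i-1}$ is drawn. Write $t\to v$ if there is a path of length at most $8L$ from $t$ to $v$. No cycle has length at most $16L$, so Lemma~\ref{lem:elim} applies.

Let $y\in B_i(v,J_i)$. Then $v\in X$. Every $t\in S_{i-1}\cap X$ has $f_{i-1,t}(y)\le J_i$. Hence $f_{i-1,t}(v)\le2J_i=J_{i-1}\le8$, which gives $t\to v$. So $v$ survives.
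\end{proof}

\subsection{Analysis}

Suppose $g>32R$. The sets in Claim~\ref{cl:load} are determined before $S_i$ is drawn, and $|S_0|=\tO(b)$ w.h.p. So levels $0,1,2$ have load $\tO(b)$, labels have $\tO(b)$ stored entries, and level $3$ has load $\tO(1+n/(\ell b^3))$.

On every input we allot the time that Lemma~\ref{lem:sched} requires for these bounds, namely
\[
\tO\bigl(b\ell+b^2+n/(\ell b^2)\bigr)=\tO(\ell+\sqrt n)
\]
rounds. If $g>32R$, then w.h.p.\ no vertex overflows, and no source accepts.

Suppose instead that the cycle $C$ exists. An overflow causes acceptance. If there is none, then w.h.p.\ $S_3$ meets $C$. By Claim~\ref{cl:lip}, every vertex of $C$ passes the label condition of that source, so the source accepts.

Since $16J\ge32$, this procedure and $\Carve(A)$ together form a $16J$-test. It takes
\[
\tO\bigl(h+\sqrt n+D+(n/h)^{1+1/k}D\bigr)=\tO(h)
\]
rounds, which proves Theorem~\ref{thm:dir}.

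\section{Lower Bounds}

We reduce from Set Disjointness. Alice and Bob hold subsets $E_A$ and $E_B$ of an $m$-element set. Deciding whether they intersect, with probability at least $2/3$, takes $\Omega(m)$ bits of communication, even with shared randomness \cite{KS,Raz}.

Every graph has a bipartite subgraph with at least half of its edges. So for each $a$ there is an $a$-vertex graph $H$ of girth at least $2k+2$ with $m\ge\ex_k(a)/2$ edges. Its edge set serves as the universe.

\subsection{The Undirected Weighted Construction}

The construction is that of \cite{CLM,Chang}, and the simulation is that of Das Sarma et al.\ \cite{DS}. We include both in order to obtain the bound in terms of $\Phi_k$.

Take $a=a_k(n)$ and $q=\lfloor n/(a+2)\rfloor$, so that $m$ and $q$ are both $\Omega(\Phi_k(n))$. Choose an integer $z=O(q)$ with $\alpha(z+q)<(k+1)z$. Call the weight $(2k+2)z$ \emph{heavy}. The network has the following parts.
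\begin{itemize}
\item There are $q$ layers, each a copy of $V(H)$. The copies of each vertex are joined in order by a path, its \emph{pipe}, whose edges have weight $1$.
\item Layer $1$ contains a copy of $E(H)$. The edges of $E_A$ have weight $z$ and the others are heavy. Layer $q$ encodes $E_B$ in the same way.
\item A balanced binary tree has $q$ leaves, and leaf $i$ is joined to all of layer $i$. Pendant vertices at the root bring the number of vertices to $n$. All these edges are heavy.
\end{itemize}
The hop-diameter is $O(\log n)$.

\begin{claim}\label{cl:gap}
If $E_A\cap E_B\neq\emptyset$, then $g\le2z+2q$. Otherwise $g\ge(2k+2)z$.
\end{claim}
\begin{proof}
The two copies of a common edge form a cycle with two pipes. Now let the sets be disjoint, and consider a cycle with no heavy edge. Contracting the pipes turns it into a nonempty closed walk in $H$. No edge repeats, because each edge of $H$ has at most one copy of weight $z$. So the walk has at least $2k+2$ edges.
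\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Claim~\ref{cl:gap}, an $\alpha$-approximation decides Set Disjointness. Give the vertices of layer $i$ position $i$. Give each tree vertex the index of its leftmost leaf, and give the pendant vertices position $1$. Only edges of the binary tree join positions that differ by more than $1$. For each $i$, only $O(\log n)$ of them join a position at most $i$ to a position above $i$, since the parent must be an ancestor of leaf $i$.

Consider an algorithm with $\tau\le q/2-1$ rounds. After round $t$, Alice maintains the states of the vertices at positions at most $q-1-t$, and Bob those at positions at least $2+t$. For $t=0$ this needs no communication.

To simulate round $t+1$, Alice lacks only the messages from positions at least $q-t$ to positions at most $q-2-t$. There are $O(\log n)$ of them, and Bob knows them because $q-t\ge2+t$. Bob's case is symmetric. The players thus exchange $O(\tau\log^2n)$ bits, and Alice learns the output of a vertex in layer $1$. It follows that every algorithm needs $\Omega(\min(q,m/\log^2n))=\tOm(\Phi_k(n))$ rounds.

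For the term $D$, attach a path with $D-3$ edges to a vertex of a triangle, and pad with pendant vertices at that vertex. The far end of the path needs $\Omega(D)$ rounds to learn whether the edges of the triangle have weight $1$ or weight $k+1$.
\end{proof}

\begin{corollary}\label{cor:nec}
Fix an integer $k\ge2$ and $\alpha\in[k,k+1)$. Computing an $\alpha$-approximation in weighted undirected networks of diameter $O(\log n)$ needs $\tOm(n^{(k+1)/(2k+1)})$ rounds if and only if $\ex_k(a)=\tOm(a^{1+1/k})$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the complexity is $\tilde\Theta(\Phi_k(n))$. If $\ex_k(a)=\tOm(a^{1+1/k})$, then $a_k(n)=\tO(n^{k/(2k+1)})$, and the lower bound follows.

Conversely, given $a\ge2$, put $n=a\cdot\ex_k(a)+1$. Then $a_k(n)>a$, so $\ex_k(a)\ge\Phi_k(n)$. The assumed lower bound gives $\ex_k(a)=\tOm\bigl((a\cdot\ex_k(a))^{(k+1)/(2k+1)}\bigr)$, which rearranges to the claim.
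\end{proof}

\subsection{The Undirected Unweighted Construction}

The unweighted lower bound quoted in \cite{CLM} covers ratios below $k+1/2$. Subdividing edges extends it to all ratios below $k+1$.

\begin{theorem}\label{thm:unwlb}
Suppose $\ex_k(a)=\Omega(a^{1+1/k})$, as holds for $k\in\{2,3,5\}$. For every constant $\alpha<k+1$, an $\alpha$-approximation of the unweighted undirected girth needs $\tOm(n^{1/(k+1)})$ rounds, even when $D=O(1)$.
\end{theorem}
\begin{proof}
Choose a constant integer $z$ with $\alpha(z+1)<(k+1)z$. Alice and Bob each own a copy of $V(H)$, and corresponding vertices are adjacent. Each player inserts a path of length $z$ for every edge of his or her set. Alice also adds a hub, joined to each vertex of her copy by a path of length $(k+1)z$. Both pad their sides to a fixed size $\Theta(m)$ with pendant vertices. Then $n=\Theta(a^{1+1/k})$ and $D=O(1)$.

If the sets intersect, then $g\le2z+2$. Otherwise $g\ge(2k+2)z$. This is immediate for cycles through the hub, and follows as in Claim~\ref{cl:gap} for the others. Only $a$ edges join the two sides, so $\Omega(m/(a\log n))=\tOm(n^{1/(k+1)})$ rounds are needed.
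\end{proof}

\end{document}
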